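# A short proof of the Green–Toprak expansion for four-dimensional Schrödinger operators with zero-energy obstructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green and Toprak proved that the low-energy Schrödinger evolution on $\mathbb R^4$ with a zero-energy resonance or eigenvalue is a sum of finite-rank terms and a time-integrable remainder in logarithmically weighted spaces. We give a short proof that treats all types of obstruction together. It needs only the leading term of one operator inverse on $L^\infty$ and one oscillatory integral estimate. It also requires less decay of the potential and gives a stronger conclusion.

## 1. Introduction

Let $H=-\Delta+V$ on $\mathbb R^4$, with $V$ real and $|V(x)|\lesssim\langle x\rangle^{-\beta}$. A *resonance* is a distributional solution $\phi\notin L^2$ of $H\phi=0$ such that $\langle x\rangle^{-\sigma}\phi\in L^2$ for every $\sigma>0$. Let $\chi$ be smooth, equal to $1$ near $0$, and supported in a sufficiently small neighbourhood of $0$.

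Put $w(x)=1+\log^+|x|$ and $L^p_\omega=\{f:\omega f\in L^p\}$. We write $(f,g)=\int fg$, without conjugation, and $f\otimes g$ for the operator with kernel $f(x)g(y)$.

### Known results

Jensen [J] and Murata [M] obtained large-time expansions in weighted $L^2$ spaces. Erdoğan, Goldberg and Green [EGG] proved that $e^{itH}\chi(H)P_{ac}$ is a finite-rank operator of size $O(1/\log t)$ plus $O(1/t)$, as a map from $L^1$ to $L^\infty$. Green and Toprak refined this as follows.

**Theorem A** ([GT, Theorems 1.1 and 1.2]). *Suppose that zero is a resonance but not an eigenvalue and $\beta>4$, or that zero is an eigenvalue and $\beta>8$.*

*(a) For $t>2$,*
$$
e^{itH}\chi(H)P_{ac}=O\Big(\frac1{\log t}\Big)A_0+O\Big(\frac1t\Big)A_1+O\Big(\frac1{t\log t}\Big)A_2+E_t .
$$
*The operators $A_0,A_1:L^1\to L^\infty$ and $A_2:L^1_w\to L^\infty_{w^{-1}}$ have finite rank, and $A_0=0$ if there is no resonance. The remainder $E_t$ is $O(t^{-1}(\log t)^{-2})$ from $L^1_{w^3}$ to $L^\infty_{w^{-3}}$.*

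*(b) An expansion of the same form holds with $E_t=O(t^{-1}(\log t)^{-2})A_3+E_t'$. Here $A_3:L^1\to L^\infty$, and $E'_t=O(t^{-1-})$ from $L^1_{\langle x\rangle^{1/2}}$ to $L^\infty_{\langle x\rangle^{-1/2}}$. If there is only a resonance, $A_0$ has rank one. If there is no resonance, $A_0=A_2=A_3=0$.*

*The operators $A_1,A_2,A_3$ are independent of $t$.*

The proof in [GT] is the only one I know. It inverts the symmetrized resolvent operator on $L^2$ by the Jensen–Nenciu method [JN], separately for three types of obstruction. Since the free resolvent kernel is not locally square integrable, it iterates the resolvent identity and expands products of five operators term by term. The Born terms are estimated using [GG], and (a) is obtained by interpolating (b) with the main theorem of [EGG]. Later work on four-dimensional wave operators [Y, CMY] uses the same inversion scheme.

### What is new

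From now on we assume only $\beta>4$, and we fix
$$0<\delta<\varepsilon<\min(\beta-4,\tfrac12).$$
Let $P$ be the orthogonal projection onto $\mathcal E=\ker_{L^2}H$, and put
$$
p_k=P(x_kV),\qquad B=\frac1{64\pi^2}\sum_{k=1}^4p_k\otimes p_k .
$$
If there is a resonance, let $\psi$ be the unique one with $(V,\psi)=1$ and $(\psi,\phi)=0$ for all $\phi\in\mathcal E$. Otherwise put $\psi=0$. Section 3 shows that $\psi$ and the $p_k$ are well defined, real and bounded.

**Theorem 1.** *For $t>2$,*
$$
e^{itH}\chi(H)P_{ac}=\varphi(t)\,\psi\otimes\psi+\frac it\,B+\psi\otimes U_t+U_t\otimes\psi+Z_t ,
$$
*where*
$$
|\varphi(t)|\lesssim\frac1{\log t},\qquad
|U_t(x)|\lesssim\frac{\min(w(x),\log t)}{t(\log t)^2},\qquad
\|Z_t\|_{L^1\to L^\infty}\lesssim t^{-1-\delta/2}. \tag{1}
$$
*Moreover, there are a fixed function $\psi_1$ with $|\psi_1|\lesssim w$ and a scalar $\theta(t)=O(t^{-1}(\log t)^{-2})$ such that*
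$$
|U_t(x)-\theta(t)\psi_1(x)|\lesssim\langle x\rangle^{\varepsilon}\,t^{-1-\varepsilon/2}. \tag{2}
$$

**Theorem 1 implies Theorem A.** Take $A_0=\psi\otimes\psi$ and $A_1=B$. Part (a) follows from (1) with $A_2=0$. Part (b) follows from (1) and (2) with $A_2=\psi\otimes\psi_1+\psi_1\otimes\psi$ and $A_3=0$. The Schrödinger estimate of [EGG] also follows from (1).

Theorem 1 improves Theorem A in three ways.

- The condition $\beta>4$ suffices in every case.
- In (a), the term $A_2$ is unnecessary and $w^3$ can be replaced by $w$.
- After subtracting an operator of rank at most six, the evolution is integrable in time from $L^1$ to $L^\infty$ without weights.

The Klein–Gordon analogue [GT, Theorem 1.4] follows in Section 6. The separate $t^{-2}$ estimate under extra orthogonality conditions [GT, Theorem 1.3] is not treated here.

### Method and credit

Let $R$ be the outgoing free resolvent and $T=1+RV$. The spectral density of $H$ is the free density multiplied by $T^{-1}$ on the left and by its adjoint on the right. The free density has a bounded kernel. So if we invert $T$ on $L^\infty$, no Born series is needed, and one explicit parametrix covers every type of obstruction. We then split off the rank-one radial part of the free density. The resonance matters only for this part, where it suffices to solve one equation approximately.

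The factorization of the density is classical in stationary scattering theory. Inversion on $L^1$, which is dual to ours, appears in Goldberg [G] and Moulin–Vodev [MV]. The choice of $\psi$ and the facts in Lemma 4 go back to [JK, J], and we reprove them. The final passage to logarithmic weights follows [EG, GT].

We quote no threshold expansion and no dispersive estimate. Apart from textbook analysis and Bessel function asymptotics, the only input is the limiting absorption principle at positive energies, stated in Section 5.

## 2. Symbols and the free resolvent

Throughout, $\lambda>0$ is small and $\Lambda=|\log\lambda|$. For a function $f$ with values in a Banach space, put
$$
[f]_\lambda=\big\|\,s\mapsto f(s\lambda)\,\big\|_{C^{3/2}[1,2]} .
$$
Here $C^{3/2}$ is the space of $C^1$ functions whose derivative is Hölder continuous of order $1/2$. We write
$$f=\mathcal O(\rho)\quad\text{if}\quad [f]_\lambda\lesssim\rho(\lambda).$$

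These bounds can be multiplied, since $C^{3/2}$ is an algebra, and integrated in parameters. If an operator $A$ is $\mathcal O(\rho)$ with $\rho\to0$, the Neumann series gives $(1+A)^{-1}=1+\mathcal O(\rho)$.

Implicit constants never depend on spatial variables. A bound uniform in $x$ is a bound in $L^\infty$, and a kernel bound uniform in $(x,y)$ is a bound from $L^1$ to $L^\infty$. Differentiability in norm follows from the uniform Hölder bound on the derivative.

The exponent $3/2$ is large enough for the time decay we need (Lemma 2), and small enough to cost no spatial weights (Lemma 3). Define
$$
I_t[f]=\int_0^\infty e^{it\lambda^2}\chi(\lambda^2)f(\lambda)\,2\lambda\,d\lambda .
$$

**Lemma 2.** *Let $f=\mathcal O(\rho)$ and $t>2$. Then*
$$
\|I_t[f]\|\lesssim
\begin{cases}
(\log t)^{-1}&\text{if }\rho=\lambda^{-2}\Lambda^{-2},\\
t^{-1}(\log t)^{-k}&\text{if }\rho=\Lambda^{-k},\ k=1,2,\\
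t^{-1-a/2}&\text{if }\rho=\lambda^a,\ 0<a<1.
\end{cases}
$$

*Proof.* If $F\in C^{3/2}(\mathbb R)$ is supported in a fixed bounded interval, then
$$\Big\|\int e^{i\tau\nu}F(\nu)\,d\nu\Big\|\lesssim\langle\tau\rangle^{-3/2}\|F\|_{C^{3/2}}.$$
For $|\tau|\ge1$, this follows by integrating by parts once and using
$$2\int e^{i\tau\nu}F'(\nu)\,d\nu=\int e^{i\tau\nu}\big(F'(\nu)-F'(\nu+\pi/\tau)\big)\,d\nu.$$

Take a smooth scale-invariant partition of unity subordinate to the intervals $(\lambda_n,2\lambda_n)$, where $\lambda_n=2^{-n/2}$. Substituting $\nu=\lambda^2/\lambda_n^2$ in each piece gives
$$
\|I_t[f]\|\lesssim\sum_{n\ge1}\frac{\lambda_n^2\,\rho(\lambda_n)}{(1+t\lambda_n^2)^{3/2}} .
$$
The terms with $\lambda_n\ge t^{-1/2}$ are dominated by a geometric series and contribute $O(t^{-1}\rho(t^{-1/2}))$. The same holds for the remaining terms in the last two cases. In the first case the remaining terms contribute $\sum_{n\gtrsim\log t}n^{-2}\lesssim1/\log t$. ∎

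The resolvent $R=(-\Delta-\lambda^2-i0)^{-1}$ has kernel $\frac{i\lambda}{8\pi r}H^{(1)}_1(\lambda r)$, where $r=|x-y|$. We identify a function of $r$ with the corresponding convolution operator and write
$$
R=G+\lambda^2W,\qquad G=\frac1{4\pi^2r^2},\qquad W=h(\lambda r).
$$
The Bessel series [AS, 9.1.10–11] give $h(z)=\ell(z)j(z)+z^2b(z)$, where
$$
j(z)=\frac{2J_1(z)}z=1-\frac{z^2}8+\cdots,\qquad
\ell(z)=c_0+\frac i{16\pi}-\frac{\log z}{8\pi^2}.
$$
The constant $c_0$ is real, and $j,b$ are even entire functions that are real on $\mathbb R$. In particular, $\operatorname{Im}h=j/(16\pi)$.

With a real constant $c$ to be chosen in Section 3, set
$$
m=\ell(\lambda)+c,\qquad L(r)=-\frac{\log r}{8\pi^2}-c,\qquad L_2(r)=r^2\Big(b(0)-\frac{L(r)}8\Big).
$$
Then $\ell(\lambda r)=m+L(r)$, $m=\mathcal O(\Lambda)$ and $1/m=\mathcal O(\Lambda^{-1})$.

**Lemma 3.** *Uniformly in $r,r'>0$,*
$$
j(\lambda r)=\mathcal O(1),\quad j(\lambda r)-j(\lambda r')=\mathcal O(\lambda|r-r'|),\quad h(\lambda r)=\mathcal O(\Lambda+\log^+\tfrac1r), \tag{3}
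$$
$$
j(\lambda r)=1+\mathcal O((\lambda r)^\varepsilon),\qquad h(\lambda r)=m+L(r)+\mathcal O((\lambda r)^\varepsilon), \tag{4}
$$
$$
\begin{aligned}
j(\lambda r)&=1-\tfrac18\lambda^2r^2+\mathcal O((\lambda r)^{2+\varepsilon}),\\
h(\lambda r)&=m\big(1-\tfrac18\lambda^2r^2\big)+L(r)+\lambda^2L_2(r)+\mathcal O((\lambda r)^{2+\varepsilon}).
\end{aligned} \tag{5}
$$

*Proof.* Put $z=\lambda r$. For $z\le1$, the series give (4), (5) and the first and third bounds in (3). They also give $j'(\lambda r)=\mathcal O(1)$.

For $z\ge1$, the functions $j,h$ and all their derivatives are $O(z^{-3/2})$ [AS, §9.2]. Let $F(s)$ be $j(sz)$, $j'(sz)$ or $h(sz)$. Then $F$ and $F'$ are uniformly bounded on $[1,2]$, and
$$
|F'(s)-F'(s')|\lesssim\min\big(z^{-1/2},\,z^{1/2}|s-s'|\big)\le|s-s'|^{1/2}.
$$
So these three functions are $\mathcal O(1)$. Both $j(z),h(z)$ and the expressions subtracted from them in (4) and (5) therefore obey the stated error bounds when $z\geq 1$.

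Finally, $j(\lambda r)-j(\lambda r')=\int_{r'}^r\lambda j'(\lambda q)\,dq$, which gives the second bound in (3). ∎

Since $\langle x\rangle^\varepsilon V\in L^1\cap L^\infty$, we obtain
$$
GV=\mathcal O(1),\quad WV=\mathcal O(\Lambda)\qquad\text{as maps }\langle x\rangle^\varepsilon L^\infty\to L^\infty. \tag{6}
$$

## 3. Zero-energy solutions

Let $T_0=1+GV$ on $L^\infty$, and let $N=\ker T_0$.

**Lemma 4.**

*(a) The operator $GV$ is compact on $L^\infty$. Each $\phi\in N$ satisfies*
$$\phi(x)=-\frac{(V,\phi)}{4\pi^2|x|^2}+O(|x|^{-3})\qquad(|x|\to\infty).$$

*(b) The space $N$ consists of $\mathcal E$ and the resonances, and $\mathcal E=\{\phi\in N:(V,\phi)=0\}$.*

*(c) If $\phi\in\mathcal E$ and $\phi'\in N$, then $(V\phi',LV\phi)=(\phi',\phi)$.*

*Proof.* For large $|x|$, we split each integral at $|y|=|x|/2$ and estimate the outer part by scaling.

(a) This splitting gives $G\langle\cdot\rangle^{-\gamma}\lesssim\langle x\rangle^{-2}$ for $\gamma>4$. Also $\|\nabla GVf\|_\infty\lesssim\|f\|_\infty$, since $r^{-3}$ is locally integrable. The Arzelà–Ascoli theorem gives compactness.

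For $\phi\in N$ we now have $|V\phi|\lesssim\langle y\rangle^{-\beta-2}$. In the integral
$$\int\big(|x-y|^{-2}-|x|^{-2}\big)V\phi(y)\,dy,$$
the bracket is $O(|y||x|^{-3})$ on the inner region, and the outer region contributes $O(|x|^{-4})$. This proves the asymptotics.

(b) Suppose $H\phi=0$ and $\phi\in\langle x\rangle^\varepsilon L^2$. Interior elliptic estimates give $|\phi(x)|\lesssim\|\phi\|_{L^2(B(x,1))}\lesssim\langle x\rangle^\varepsilon$, so $GV\phi=O(\langle x\rangle^{-2})$. The harmonic function $\phi+GV\phi$ lies in $\langle x\rangle^\varepsilon L^2$, so it vanishes by the mean value property. Thus $\phi\in N$. The converse and the description of $\mathcal E$ follow from (a).

(c) Since $-\Delta L=G$, the function $LV\phi+G\phi$ is harmonic. We have $G\phi=O(|x|^{-1})$, because $|\phi|\lesssim\langle x\rangle^{-3}$. Since $(V,\phi)=0$, the same splitting gives
$$
LV\phi(x)=-\frac1{8\pi^2}\int\log\frac{|x-y|}{|x|}\,V\phi(y)\,dy=O(|x|^{-1}).
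$$
By Liouville's theorem, $LV\phi=-G\phi$. Hence $(V\phi',LV\phi)=-(GV\phi',\phi)=(\phi',\phi)$, where all integrals converge absolutely. ∎

Thus $N$ is finite-dimensional and $\mathcal E$ has codimension at most one in $N$. The pairing between $N$ and $\mathcal E$ converges, so $\psi$ is well defined. It is real by uniqueness. Let $\phi_1,\dots,\phi_d$ be a real orthonormal basis of $\mathcal E$, possibly empty.

If $\psi=0$, take $c=0$. If $\psi\ne0$, use $(V,\psi)=1$ to choose the constant $c$ and the origin of $\mathbb R^4$ so that
$$
(V\psi,LV\psi)=0,\qquad (V\psi,x_k)=0\quad(k=1,\dots,4). \tag{7}
$$
Moving the origin changes the weights only by bounded factors. It does not change $p_k$, since $(V,\phi_i)=0$.

## 4. One inversion for all cases

Let $T=1+RV=T_0+\lambda^2WV$ on $L^\infty$, and define
$$
Sf=\frac{(V\psi,f)}m\,\psi+\sum_{i=1}^d(V\phi_i,f)\,\phi_i .
$$
For $\phi\in N$ we have $\langle x\rangle^{2+\varepsilon}V\phi\in L^1$. Therefore
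$$
S=\mathcal O(1)\quad\text{as a map }\langle x\rangle^{2+\varepsilon}L^\infty\to L^\infty. \tag{8}
$$
This use of the decay of $\phi$ is the reason $\beta>4$ suffices. From $GV\phi=-\phi$, Lemma 4(b) and (7), we also have
$$
SGV=-S,\qquad S1=\psi/m,\qquad Sx_k=p_k. \tag{9}
$$

**Proposition 5.** *For small $\lambda$, the operator $T$ is invertible on $L^\infty$, and*
$$T^{-1}=\lambda^{-2}S+\mathcal O(\Lambda^2).$$

*Proof.* By Lemma 4(a), $T_0$ is Fredholm of index zero. Choose a bounded projection $\Pi$ onto $N$ and a bounded operator $Q$ with $QT_0=1-\Pi$.

For $\phi,\phi'\in N$, (5) gives
$$
(V\phi',WV\phi)=m\,(V,\phi')(V,\phi)+(V\phi',LV\phi)+\mathcal O(\lambda^2\Lambda).
$$
By Lemma 4(c) and (7), the matrix of this form in the basis $\psi,\phi_1,\dots,\phi_d$ is $\operatorname{diag}(m,1,\dots,1)+\mathcal O(\lambda^2\Lambda)$. The first row and column are absent if $\psi=0$. Hence
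$$SWV\Pi=\Pi+\mathcal O(\lambda^2\Lambda).$$

Put $X=SWV(1-\Pi)=\mathcal O(\Lambda)$. Since $ST_0=0$,
$$
(Q+\lambda^{-2}S)T=1-\Pi+\lambda^2QWV+SWV=1+X+\mathcal O(\lambda^2\Lambda).
$$
The range of $S$ lies in $N$, so $XS=0$ and $X^2=0$. Multiplying on the left by $1-X$ gives
$$
\big(\lambda^{-2}S+(1-X)Q\big)\,T=1+\mathcal O(\lambda^2\Lambda^2).
$$
By the Neumann series, $T$ has the left inverse
$$\big(1+\mathcal O(\lambda^2\Lambda^2)\big)\big(\lambda^{-2}S+\mathcal O(\Lambda)\big)=\lambda^{-2}S+\mathcal O(\Lambda^2).$$
As a small perturbation of $T_0$, the operator $T$ has index zero, so it is invertible. ∎

## 5. The spectral density

We use the following theorem of Kato [K] and Agmon [A], which holds for $\beta>1$.

> The spectrum of $H$ in $(0,\infty)$ is purely absolutely continuous, and $P_{ac}=\mathbf 1_{(0,\infty)}(H)$. For $s>1/2$, the limits $R_V^\pm=(H-\lambda^2\mp i0)^{-1}$ exist in norm from $\langle x\rangle^{-s}L^2$ to $\langle x\rangle^{s}L^2$, locally uniformly in $\lambda>0$.

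Take $s=\beta/2$, so that $V$ maps $\langle x\rangle^{s}L^2$ to $\langle x\rangle^{-s}L^2$. The resolvent identities pass to the limit and give $R_V^+=(1+RV)^{-1}R$ and $R_V^-=\bar R(1+V\bar R)^{-1}$. Hence
$$
R_V^+-R_V^-=(1+RV)^{-1}(R-\bar R)(1+V\bar R)^{-1}.
$$

The operators $T$, $T^{-1}$ and $S$ on $L^\infty$ are adjoints of bounded operators on $L^1$ with the same norms. We denote these by a star; thus $T^*=1+V\bar R$. Since $s>2$, we have $\langle x\rangle^{-s}L^2\subset L^1$ and $L^\infty\subset\langle x\rangle^sL^2$. By uniqueness, the two inverses above may therefore be replaced by $T^{-1}$ and $(T^{-1})^*$.

Let $J$ have kernel $j(\lambda|x-y|)$. Then $R-\bar R=i\lambda^2J/(8\pi)$, and Stone's formula becomes
$$
e^{itH}\chi(H)P_{ac}=\frac1{16\pi^2}\,I_t\big[\lambda^2\,T^{-1}J\,(T^{-1})^*\big]. \tag{10}
$$
This holds initially between test functions. The estimates below show that the integral converges in norm from $L^1$ to $L^\infty$.

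Split off the radial part of $J$:
$$
J=j_0\otimes j_0+K,\qquad j_0(x)=j(\lambda|x|).
$$

**Lemma 6 (the nonradial part).** *As an operator from $L^1$ to $L^\infty$,*
$$
\lambda^2\,T^{-1}K\,(T^{-1})^*=\frac14\sum_{k=1}^4p_k\otimes p_k+\mathcal O(\lambda^\varepsilon).
$$

*Proof.* By (3), the real symmetric kernel
$$
K(x,y)=\big(j(\lambda|x-y|)-j(\lambda|y|)\big)+\big(1-j(\lambda|x|)\big)j(\lambda|y|)
$$
is both $\mathcal O(1)$ and $\mathcal O(\lambda|x|)$. By (8), $SK$ and $KS^*$ are $\mathcal O(\lambda)$. Proposition 5 now gives
$$
\lambda^2\,T^{-1}K\,(T^{-1})^*=\lambda^{-2}SKS^*+\mathcal O(\lambda\Lambda^2).
$$
Next,
$$
K(x,y)=\tfrac14\lambda^2\,x\cdot y+\mathcal O\big(\lambda^{2+\varepsilon}(|x|+|y|)^{2+\varepsilon}\big).
$$
This follows from (5) if $\lambda(|x|+|y|)\le1$, and from $K=\mathcal O(1)$ otherwise. Apply (8) in each variable and use $Sx_k=p_k$. ∎

It remains to compute the single function $T^{-1}j_0$.

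**Lemma 7 (the radial part).** *If $\psi=0$, then $T^{-1}j_0=\mathcal O(\Lambda^2)$ in $L^\infty$. If $\psi\neq0$, then*
$$
m\,T^{-1}j_0=(\lambda^{-2}+\alpha)\psi+u+\mathcal O(\lambda^\delta)\quad\text{in }L^\infty. \tag{11}
$$
*Here $\alpha=\mathcal O(1)$ is a scalar and $u=u(\lambda,x)$ is real. For a fixed function $\psi_1$ with $|\psi_1|\lesssim w$,*
$$
u=\mathcal O(\Lambda),\qquad u=\psi_1+\mathcal O(\Lambda\lambda^\varepsilon\langle x\rangle^\varepsilon). \tag{12}
$$

*Proof.* If $\psi=0$, then $Sj_0=S(j_0-1)=\mathcal O(\lambda^2)$ by (5), (8) and (9). Proposition 5 gives the claim.

Suppose $\psi\ne0$. Since $T\psi=\lambda^2WV\psi$, we have the exact identity
$$
m\,T^{-1}j_0=\lambda^{-2}\psi+T^{-1}g,\qquad g=mj_0-WV\psi. \tag{13}
$$

*Step 1: expand $g$.* Put $g_0=-LV\psi$, so that $|g_0|\lesssim w$. By (3), (4) and $(V,\psi)=1$,
$$
g=\mathcal O(\Lambda),\qquad g=g_0+\mathcal O(\Lambda\lambda^\varepsilon\langle x\rangle^\varepsilon). \tag{14}
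$$
By (7), $\int|x-y|^2V\psi(y)\,dy=|x|^2+\kappa$ for a real constant $\kappa$. When we insert (5) into $g$, the terms $m\lambda^2|x|^2$ therefore cancel. This leaves
$$
\lambda^{-2}(g-g_0)=\tfrac18\kappa m-L_2V\psi+\mathcal O(\Lambda\lambda^\varepsilon\langle x\rangle^{2+\varepsilon}). \tag{15}
$$

*Step 2: solve $Tv=g$ approximately.* The functionals $(V\phi,\cdot)$, $\phi\in N$, annihilate $\operatorname{Ran}T_0$. They form a space of dimension $\dim N$, because $\phi=-GV\phi$. Since $T_0$ has index zero, their common kernel is exactly $\operatorname{Ran}T_0$.

By Lemma 4(c) and (7), every $\phi\in N$ satisfies
$$(V\phi,GVg_0)=-(V\phi,g_0)=(V\phi,LV\psi)=0.$$
So there is a fixed real $\eta\in L^\infty$ with $T_0\eta=-GVg_0$. Put $v=g+\eta$ and $v_0=g_0+\eta$. By (6) and (14), the error is
$$
f:=g-Tv=-GV(g-g_0)-\lambda^2WVv=\mathcal O(\Lambda\lambda^\varepsilon)\quad\text{in }L^\infty .
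$$
Proposition 5 and $SGV=-S$ now give
$$
T^{-1}g=v+T^{-1}f=v+S\big[\lambda^{-2}(g-g_0)-WVv\big]+\mathcal O(\Lambda^3\lambda^\varepsilon). \tag{16}
$$

*Step 3: evaluate the correction.* Write $v=v_0+(g-g_0)$. Use (4) for the first summand, and (6) and (14) for the second, to get
$$
WVv=m\,(V,v_0)+LVv_0+\mathcal O(\Lambda^2\lambda^\varepsilon\langle x\rangle^\varepsilon).
$$
Together with (15), this shows that the bracket in (16) equals
$$
c_1m+f_0+\mathcal O(\Lambda^2\lambda^\varepsilon\langle x\rangle^{2+\varepsilon}),
$$
where $c_1=\kappa/8-(V,v_0)$ and $f_0=-L_2V\psi-LVv_0$. The function $f_0$ is real, independent of $\lambda$, and $O(\langle x\rangle^{2+\varepsilon})$. By (8) and (9), $S$ maps the bracket to $\alpha\psi+\phi_*+\mathcal O(\Lambda^2\lambda^\varepsilon)$, where
$$
\alpha=c_1+\frac{(V\psi,f_0)}m,\qquad \phi_*=\sum_i(V\phi_i,f_0)\phi_i .
$$

Finally, (3) gives
$$
\operatorname{Im}v(x)=\frac1{16\pi}\int\big(j(\lambda|x|)-j(\lambda|x-y|)\big)V\psi(y)\,dy=\mathcal O(\lambda).
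$$
Set $u=\operatorname{Re}v+\phi_*$ and $\psi_1=v_0+\phi_*$. Then (11) follows from (13) and (16), and (12) follows from (14). ∎

## 6. Proof of Theorem 1

If $\psi=0$, set $\alpha=0$ and $u=\psi_1=0$. The radial part of $J$ contributes $\lambda^2\,(T^{-1}j_0)\otimes\overline{T^{-1}j_0}$ to the density in (10). In every case, Lemmas 6 and 7 therefore give
$$
\frac{\lambda^2\,T^{-1}J\,(T^{-1})^*}{16\pi^2}
=n\,\big(a\,\psi\otimes\psi+\psi\otimes u+u\otimes\psi\big)+B+\mathcal O(\lambda^\delta) \tag{17}
$$
from $L^1$ to $L^\infty$, where
$$
n=\frac1{16\pi^2|m|^2}=\mathcal O(\Lambda^{-2}),\qquad a=\lambda^2|\lambda^{-2}+\alpha|^2=\mathcal O(\lambda^{-2}).
$$

Insert (17) into (10), and define
$$
\varphi(t)=I_t[na],\qquad U_t=I_t[nu],\qquad\theta(t)=I_t[n].
$$
Integration by parts gives $I_t[1]=i/t+O(t^{-2})$. Lemma 2 then gives the stated bounds for $\varphi$, $\theta$ and $Z_t$.

By (12), $nu=\mathcal O(\Lambda^{-1})$ and $n(u-\psi_1)=\mathcal O(\lambda^\varepsilon\langle x\rangle^\varepsilon)$. So Lemma 2 also gives (2) and
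$$
|U_t(x)|\lesssim\frac1{t\log t}. \tag{18}
$$

It remains to show that $|U_t(x)|\lesssim w(x)\,t^{-1}(\log t)^{-2}$. If $\langle x\rangle\ge t^{1/4}$, then $w(x)\gtrsim\log t$, and this follows from (18). If $\langle x\rangle\le t^{1/4}$, then (2) gives
$$|U_t(x)|\lesssim|\theta(t)|\,w(x)+t^{-1-\varepsilon/4},$$
which suffices. This proves Theorem 1, and with it Theorem A. ∎

**Corollary 8.** *Let $M>0$. Theorem 1 remains true with $e^{itH}$ replaced by $\cos(t\sqrt{H+M^2})$ or by $\sin(t\sqrt{H+M^2})/\sqrt{H+M^2}$, and with $i/t$ replaced by a scalar function of size $O(1/t)$.*

*Proof.* The density (17) is unchanged. In $I_t$, replace the phase $\lambda^2$ by $\pm\sqrt{\lambda^2+M^2}$. For the sine, absorb the smooth factor $(\lambda^2+M^2)^{-1/2}$ into $\chi$.

In the proof of Lemma 2, substitute $\nu=(\sqrt{\lambda^2+M^2}-M)/\lambda_n^2$. As a function of $\lambda/\lambda_n\in[1,2]$, this is a smooth change of variables, with bounds on it and its inverse that are uniform in the index. So Lemma 2 still holds. One integration by parts gives $I_t[1]=O(1/t)$, and the rest of the proof is identical. ∎
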